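\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Leb}{Leb}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short proofs for thin annuli and return times]{Short proofs of the
thin annuli property and of the exponential law for Weakly Markov systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study entry and return times to shrinking balls in Weakly Markov systems.
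Pawelec, Urba\'nski and Zdunik proved that at almost every centre these times
are asymptotically exponential, provided that the radii avoid a very sparse
set. We give a short, self-contained proof of this theorem. Its geometric
part, an estimate for the measures of thin annuli, is reduced to one
application of Fubini's Theorem, valid in any metric space.

We also simplify the proof of their estimate along all radii for conformal
iterated function systems with countable alphabets and arbitrary overlaps.
The new argument counts independent secant directions of the limit set. It
needs no geometric irreducibility, and it applies to annuli of width
$r\ln^{-K}(1/r)$ in place of $r^3$.
\end{abstract}

\keywords{return time, exponential law, thin annuli, conformal iterated
function system}
\subjclass[2020]{Primary 37B20; Secondary 37A25, 28A80}

\maketitle
\tableofcontents

\section{Introduction}

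This paper is about the time an orbit needs to reach a small ball. Let
$(X,\rho)$ be a metric space and let $T\colon X\to X$ be a Borel map
preserving a Borel probability measure $\mu$. For a Borel set $U$ of positive
measure put
\[
\tau_U(z):=\inf\{n\ge1:T^n(z)\in U\},\qquad
\mu_U:=\frac{\mu(\,\cdot\cap U)}{\mu(U)}.
\]
The variable $\tau_U$ is the \emph{entry time} when considered under $\mu$,
and the \emph{return time} when considered under $\mu_U$. We measure how far
the two are from being exponential by
\[
\Delta(U):=\max_{m\in\{\mu,\,\mu_U\}}\ \sup_{t\ge0}\,
\Big|m\Big(\tau_U>\frac t{\mu(U)}\Big)-e^{-t}\Big|.
\]

Quantitative recurrence goes back to Boshernitzan \cite{Bo} and to Ornstein
and Weiss \cite{OW}. Hirata, Saussol and Vaienti \cite{HSV} gave a general
method for proving that $\Delta(U)$ is small. When $U$ is an open ball
$B(x,r)$, its indicator has to be approximated by a regular function, and the
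error is supported on an annulus
\[
A(x,r,h):=B(x,r+h)\setminus B(x,r).
\]
For singular measures such annuli are hard to control; see \cite{CC,PS}. P\`ene and
Saussol \cite{PS} showed that every centre admits a sequence of radii along
which they are negligible.

Pawelec, Urba\'nski and Zdunik \cite{PUZ} went much further. They controlled
annuli along an overwhelming majority of radii for all measures on $\R^d$, and
along all radii for measures coming from conformal iterated function systems
(IFSs). From this they deduced the exponential law for the systems they called
Weakly Markov. Later, Buczolich and Seuret \cite{BuS} treated all radii for
measures of large lower dimension. Huang, Li and Velani \cite{HLV} bounded the
Gibbs measures of annuli for finite conformal IFSs with the Open Set Condition,
by means of a rigidity theorem.

Our goal is to give short proofs of the main theorems of \cite{PUZ}. No result
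of the papers just mentioned is used in the proofs.

\subsection{Families of radii}
Let $\cR=\{R_x\}_{x\in X}$ be a family of subsets of $(0,1]$, each accumulating
at $0$. Following \cite{PUZ}, we call $\cR$
\begin{itemize}
\item \emph{full}, if each $R_x$ is an interval $(0,\eta_x]$;
\item \emph{$\beta$--thick}, where $\beta>0$, if for every $x$
\[
\frac{\Leb\big((0,s]\setminus R_x\big)}{s}=o\big(s^{\ln^\beta(1/s)}\big)
\qquad\text{as } s\to0 .
\]
\end{itemize}
We say that \emph{the exponential laws hold along} $\cR$ if
\[
\lim_{R_x\ni r\to0}\Delta\big(B(x,r)\big)=0\qquad\text{for $\mu$--a.e. }x.
\]

\subsection{Main results}
Weakly Markov systems are defined in Section~\ref{s:exp}. The main theorem is
the following.

\begin{thma}\label{A}
For every Weakly Markov system the exponential laws hold along a family of
radii which is $\beta$--thick for all $\beta>0$.
\end{thma}

In \cite{PUZ} the space $X$ is a Borel subset of $\R^d$ and the family depends
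on $\beta$. As there, the proof has a dynamical and a geometric half, linked by
the next notion.

\begin{dfn}
A nonincreasing function $\kappa\colon(0,1]\to(0,\infty)$ is
\emph{subpolynomial} if $\kappa(r)r^\eps\to0$ as $r\to0$, for every $\eps>0$. A
measure $\mu$ has the \emph{Thin Annuli Property} relative to $\cR$ if for
$\mu$--a.e. $x$ there is a subpolynomial $\kappa_x$ such that
\begin{equation}\label{thin}
\lim_{R_x\ni r\to0}
\frac{\mu\big(A(x,r,r^{\kappa_x(r)})\big)}{\mu(B(x,r))}=0 .
\end{equation}
If $\cR$ is full, we speak of the \emph{Full Thin Annuli Property}.
\end{dfn}

\begin{thma}\label{B}
If the measure of a Weakly Markov system has the Thin Annuli Property relative
to $\cR$, then the exponential laws hold along $\cR$.
\end{thma}

\begin{thma}\label{C}
Let $\mu$ be a finite Borel measure on a metric space whose upper pointwise
dimension is finite almost everywhere; every finite Borel measure on $\R^d$ is
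of this kind. Then $\mu$ has the Thin Annuli Property relative to a family
which is $\beta$--thick for all $\beta>0$.
\end{thma}

Finite upper dimension is part of the definition of a Weakly Markov system, so
Theorems~\ref{B} and~\ref{C} together give Theorem~\ref{A}.

For conformal systems no radius has to be discarded. The terms in the next two
statements are defined in Subsections~\ref{s:pre} and~\ref{s:full} and in
Section~\ref{s:app}.

\begin{thma}\label{D}
Let $\cS=\{\phi_e\}_{e\in E}$ be a conformal IFS, let $\mu\in\mathcal M_E$, and
put $\hat\mu:=\mu\circ\pi^{-1}$. There is $K>0$ such that
\[
\lim_{r\to0}\frac{\hat\mu\big(A(x,r,r\ln^{-K}(1/r))\big)}{\hat\mu(B(x,r))}=0
\qquad\text{for $\hat\mu$--a.e. }x .
\]
In particular $\hat\mu$ has the Full Thin Annuli Property with $\kappa_x\equiv3$,
and with any other constant greater than $1$.
\end{thma}

\begin{thma}\label{E}
Let $\cS$ be a conformal IFS with at least two maps which satisfies the Strong
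Open Set Condition. Let $f$ be a summable H\"older potential such that for some
$\beta>0$
\begin{equation}\label{mom}
\sum_{e\in E}\exp\big(\inf f|_{[e]}\big)\,\|\phi_e'\|^{-\beta}<\infty .
\end{equation}
Then $(T_\cS,\hat\mu_f)$ is Weakly Markov and has the Full Thin Annuli Property.
Hence the exponential laws hold along all radii.
\end{thma}

In \cite{PUZ} the last two theorems assume \emph{geometric irreducibility}: the
limit set must not lie in a conformal image of a sphere or a hyperplane. The
annuli there have width $r^\kappa$, $\kappa>1$. We do not revisit the other
examples of that paper, nor its refinement of Theorem~\ref{C} for a prescribed
function $\kappa$.

We close the introduction by saying what is borrowed and what is simplified.
The proof of Theorem~\ref{B} is the method of \cite{HSV}, with the Lipschitz
approximation used in \cite{PUZ}, condensed so that it can be given in full.
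The main saving for Theorem~\ref{A} is in Theorem~\ref{C}. Its original proof
goes through Besicovitch's Covering Theorem, a logarithmic doubling bound, a
count of disjoint heavy annuli at each scale, and a diagonal construction. We
replace all of these by a single integration over the radius. Averaging over
radii is a classical way to find balls with small boundary; see for example
\cite{To}. It suffices here because $\kappa_x$ may be unbounded, so that an
absolute bound on the measure of the annulus is enough.

In Theorem~\ref{D} we keep the strategy of \cite{PUZ}, which draws on
\cite{DFSU}: a definite part of every cylinder avoids a given sphere, and this
can be iterated. The four lemmas and the doubling estimate of \cite{PUZ} are
replaced by two lemmas. Lemma~\ref{l:grid} is a routine grid estimate, close to
the diametric regularity of \cite{BS}. Lemma~\ref{l:esc} contains the new idea,
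which is to use the fact that the \emph{centre} of the sphere lies in the limit
set. Its proof works with Bouligand's paratingent \cite{Bou}. For earlier
tangent arguments in the rigidity theory of limit sets, see \cite{Ka,HLV}.

\section{The Exponential Laws for Weakly Markov Systems}\label{s:exp}

In this section we recall the definition from \cite{PUZ} and prove
Theorem~\ref{B}. The lower and upper pointwise dimensions $\underline d_\mu(x)$
and $\overline d_\mu(x)$ are the lower and upper limits of
$\ln\mu(B(x,r))/\ln r$ as $r\to0$. We write $\|g\|_\alpha$ for the sum of
$\sup|g|$ and the H\"older constant of $g$ with exponent $\alpha$.

\begin{dfn}
The system $(T,X,\mu,\rho)$ is \emph{Weakly Markov} if the following hold.
\begin{enumerate}
\item[(i)] There are $\alpha\in(0,1]$, $\gamma\in(0,1)$ and $C>0$ such that for
all $n\ge1$, all $f\in L^\infty(\mu)$ and all $g$ with $\|g\|_\alpha<\infty$,
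\[
\big|\mu(f\circ T^n\cdot g)-\mu(f)\mu(g)\big|
\le C\gamma^n\|g\|_\alpha\,\mu(|f|).
\]
\item[(ii)] $0<\underline d_\mu(x)\le\overline d_\mu(x)<\infty$ for
$\mu$--a.e. $x$.
\item[(iii)] With $\tau(U):=\min_{z\in U}\tau_U(z)$, we have
$\displaystyle\liminf_{r\to0}\frac{\tau(B(x,r))}{\ln(1/r)}>0$ for
$\mu$--a.e. $x$.
\end{enumerate}
\end{dfn}

\begin{proof}[Proof of Theorem~\ref{B}]
Fix a point $x$ satisfying (ii), (iii) and \eqref{thin}. Let $r$ be small and
write $U=B(x,r)$, $p=\mu(U)$, $\tau=\tau_U$. For $0<h\le1$ the function
\[
g(z):=\min\big\{1,\ h^{-1}\max\{0,\,r+h-\rho(x,z)\}\big\}
\]
lies between the indicators of $U$ and $B(x,r+h)$, and $\|g\|_\alpha\le2/h$. So
(i) gives, for all Borel sets $V$ and all $n\ge1$,
\begin{equation}\label{mix}
\mu(U\cap T^{-n}V)\le\Big(\mu\big(B(x,r+h)\big)+\frac{2C\gamma^n}h\Big)\mu(V).
\end{equation}
We use this inequality twice.

\smallskip\noindent\emph{Early visits are rare.}
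By (iii) there is $a\in(0,1)$ such that, for small $r$, the set $U\cap T^{-n}U$
is empty unless $\gamma^n\le r^{2a}$. Take $h=r^a$ and $V=U$ in \eqref{mix}.
Since $\underline d_\mu(x)>0$, there is $\eps>0$ such that for small $r$ and all
$n\ge1$
\[
\max\big\{p,\ \mu_U(T^{-n}U)\big\}\le\mu\big(B(x,2r^a)\big)+2Cr^a\le r^{2\eps}.
\]
With $N:=\lceil r^{-\eps}\rceil$ it follows that
\begin{equation}\label{early}
\mu(\tau\le N)+\mu_U(\tau\le N)\le2Nr^{2\eps}\longrightarrow0 .
\end{equation}

\smallskip\noindent\emph{After $N$ steps the ball is forgotten.}
Take $h=r^{\kappa_x(r)}$ and $n=N$ in \eqref{mix}, and divide by $p$. Applying
the result to $V$ and to its complement, we get
\begin{equation}\label{late}
\big|\mu_U(T^{-N}V)-\mu(V)\big|\le
b:=\frac{\mu(A(x,r,h))}p+\frac{2C\gamma^N}{hp}.
\end{equation}
For small $r$ we have
$\ln\frac1{hp}\le\big(\kappa_x(r)+\overline d_\mu(x)+1\big)\ln\frac1r=o(N)$.
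Together with \eqref{thin} this shows that $b\to0$ as $R_x\ni r\to0$.

\smallskip\noindent\emph{A recursion.}
Let $V_k:=\{\tau>k\}$, so that $V_k=X$ for $k\le0$. Put $u_k:=\mu(V_k)$ and
$v_k:=\mu_U(V_k)$. Since
\[
V_k\subset T^{-N}V_{k-N}\subset V_k\cup\{\tau\le N\},
\]
formulas \eqref{early} and \eqref{late} give $|u_k-v_k|\le c:=b+2Nr^{2\eps}$ for
all $k\ge0$. Also $V_{k+1}=T^{-1}(V_k\setminus U)$, so $u_{k+1}=u_k-pv_k$ and
therefore
\[
|u_{k+1}-(1-p)u_k|\le pc .
\]
As $u_0=1$, induction yields $|u_k-(1-p)^k|\le c$, and then
$|v_k-(1-p)^k|\le2c$. Thus
\[
\Delta(U)\le2c+\sup_{t\ge0}\big|(1-p)^{\lfloor t/p\rfloor}-e^{-t}\big|,
\]
and both terms tend to $0$ as $R_x\ni r\to0$.
\end{proof}

\section{Thin Annuli}

\subsection{Most radii are good for every measure}
The point of the following proof is that a given point of the space belongs to
the annulus only for a short interval of radii.

\begin{proof}[Proof of Theorem~\ref{C}]
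We may assume that $\mu$ is a probability measure. The function
$\kappa(r):=\exp\sqrt{\ln(1/r)}$ is subpolynomial, and $h(r):=r^{\kappa(r)}$ is
increasing on $(0,1]$. Define
\[
R_x:=\Big\{r\in(0,1]:\ \mu\big(A(x,r,h(r))\big)\le\sqrt{h(r)}\Big\}.
\]
If $\overline d_\mu(x)<\infty$, then for small $r\in R_x$ the ratio in
\eqref{thin} is at most $r^{\kappa(r)/2-\overline d_\mu(x)-1}$, which tends to
$0$.

To see that $R_x$ is large, fix $x$ and $s\in(0,1]$, and for $y\in X$ let
\[
I_y:=\{r\in(0,s]:\ r\le\rho(x,y)<r+h(r)\}.
\]
If $u\in I_y$, then $I_y\cap[u,s]\subset[u,u+h(u))$, and $h\ge h(u)$ on this
set. So the integral of $h^{-1/2}$ over $I_y\cap[u,s]$ is at most
$\sqrt{h(u)}\le\sqrt{h(s)}$. Letting $u$ decrease to $\inf I_y$, we get the same
bound for the integral over $I_y$. By Fubini's Theorem,
\begin{align*}
\Leb\big((0,s]\setminus R_x\big)
&\le\int_0^s\frac{\mu\big(A(x,r,h(r))\big)}{\sqrt{h(r)}}\,dr\\
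&=\int_X\int_{I_y}\frac{dr}{\sqrt{h(r)}}\,d\mu(y)\le s^{\kappa(s)/2}.
\end{align*}
Since $\kappa(s)$ grows faster than every power of $\ln(1/s)$, the family
$\{R_x\}$ is $\beta$--thick for every $\beta>0$.

Finally, let $\mu$ be a measure on $\R^d$. Among the dyadic cubes of side
$2^{-n}$ meeting a given bounded set, those of measure less than $2^{-n(d+1)}$
have total measure $O(2^{-n})$. By the Borel--Cantelli Lemma,
$\overline d_\mu\le d+1$ almost everywhere.
\end{proof}

This completes the proof of Theorem~\ref{A}.

\subsection{Preliminaries on conformal iterated function systems}\label{s:pre}
Let $X\subset\R^d$ be a compact connected set equal to the closure of its
nonempty interior, and let $W\supset X$ be open and connected. A
\emph{conformal IFS} is a finite or countable family $\cS=\{\phi_e\}_{e\in E}$
of injective $C^1$ conformal maps $W\to W$ such that $\phi_e(X)\subset X$, all
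$\phi_e$ are Lipschitz with a common constant $\lambda<1$, and the functions
$\ln|\phi_e'|$ are H\"older on $X$ with a common exponent and constant. No
separation is assumed.

Let $E^*$ be the set of finite words, including the empty one. For $\om\in E^n$
put $|\om|:=n$, $\phi_\om:=\phi_{\om_1}\circ\dots\circ\phi_{\om_n}$ and
\[
D(\om):=\diam\phi_\om(X)\le\lambda^{n}\diam X .
\]
We write $\xi|_n$ for the first $n$ letters of $\xi\in E^\N$, and $[\om]$ for the
set of sequences beginning with $\om$. The \emph{coding map} $\pi$ sends $\xi$
to the only point of $\bigcap_n\phi_{\xi|_n}(X)$. The \emph{limit set} is
$J:=\pi(E^\N)$. Its closure $\Lambda$ is compact, and
$\phi_\om(\Lambda)\subset\Lambda$.

We need two standard distortion properties; compare \cite[Chapter~4]{MU}.
\begin{enumerate}
\item[(D1)] There is $Q\ge1$ such that for all $\om\in E^*$ and $y,z\in X$,
\[
Q^{-1}D(\om)|y-z|\le|\phi_\om(y)-\phi_\om(z)|\le QD(\om)|y-z| .
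\]
In particular $D(\om e)\ge Q^{-1}D(\om)D(e)$.
\item[(D2)] Given $y_0\in X$, every sequence of maps of the form
$(\phi_\om-\phi_\om(y_0))/D(\om)$ has a subsequence converging in $C^1$, locally
on $W$ if $d\ge2$ and on the interval $X$ if $d=1$. The limit has invertible
derivative at $y_0$.
\end{enumerate}
For $d\ge2$ both hold because the conformal embeddings $U$ of $W$ with
$U(y_0)=0$ and $|U'(y_0)|=1$ form a compact family. This follows from Koebe's
Distortion Theorem if $d=2$ and from Liouville's Theorem \cite{IM} if $d\ge3$.
For $d=1$ they hold because, by the chain rule, the functions $\ln|\phi_\om'|$
are uniformly H\"older on $X$.

\subsection{All radii are good for conformal systems}\label{s:full}
The class $\mathcal M_E$ consists of the Borel probability measures $\mu$ on
$E^\N$ satisfying these two conditions.
\begin{enumerate}
\item[(M1)] There is $P\ge1$ such that for all $\om,\tau\in E^*$,
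\[
P^{-1}\mu([\om])\mu([\tau])\le\mu([\om\tau])\le P\mu([\om])\mu([\tau]).
\]
\item[(M2)] $Z:=\sum_{e\in E}\mu([e])D(e)^{-\beta}<\infty$ for some $\beta>0$.
\end{enumerate}
Denote by $S(x,r)$ the sphere bounding $B(x,r)$. Theorem~\ref{D} rests on two
lemmas.

\begin{lem}\label{l:esc}
There are $c,r_0>0$, an integer $q\ge1$ and a finite set $F\subset E^q$ with the
following property. If $x\in\Lambda$, $0<r<r_0$ and $D(\om)\le r$, then for
some $\tau\in F$
\[
\dist\big(\phi_{\om\tau}(X),S(x,r)\big)\ge cD(\om).
\]
\end{lem}

\begin{lem}\label{l:grid}
Let $\nu,\nu_1,\nu_2,\dots$ be finite Borel measures on $\R^d$ such that
$\sum_n\nu_n(\R^d)<\infty$. Then
\[
\lim_{n\to\infty}\frac{\nu_n\big(B(x,4\cdot2^{-n})\big)}{\nu\big(B(x,2^{-n})\big)}=0
\qquad\text{for $\nu$--a.e. }x .
\]
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:esc}]
For $y\in\Lambda$ let $\Gamma(y)$ be the set of all limits of unit vectors
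$(z_k-z_k')/|z_k-z_k'|$, where $z_k\ne z_k'$ are points of $\Lambda$ tending to
$y$. Let $V(y)$ be the linear span of $\Gamma(y)$. The set of pairs $(y,w)$ with
$w\in\Gamma(y)$ is closed, and $\phi_\om'(y)$ maps every vector of $\Gamma(y)$ to
a positive multiple of a vector of $\Gamma(\phi_\om(y))$. \emph{Choose
$y_0\in\Lambda$ for which $\dim V(y_0)$ is maximal.}

We claim that there are $c,r_0>0$ such that, for all $x,r,\om$ as in the lemma,
\begin{equation}\label{far}
\dist\big(\phi_\om(z),S(x,r)\big)\ge3cD(\om)\qquad\text{for some }z\in\Lambda .
\end{equation}
If not, there are $x_n\in\Lambda$, $r_n\to0$ and words $\om^n$ with
$D_n:=D(\om^n)\le r_n$ such that
\begin{equation}\label{flat}
\big|\,|\phi_{\om^n}(z)-x_n|-r_n\big|\le D_n/n\qquad\text{for all }z\in\Lambda .
\end{equation}
Put $y_n:=\phi_{\om^n}(y_0)$ and $s_n:=|y_n-x_n|$, so that $s_n/r_n\to1$. Passing
to a subsequence and using (D2), we may assume that
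\[
y_n\to y,\qquad v_n:=\frac{y_n-x_n}{s_n}\to v,\qquad\frac{D_n}{s_n}\to a,\qquad
U_n:=\frac{\phi_{\om^n}-y_n}{D_n}\to U\ \text{ in }C^1 .
\]
The points $x_n$ and $y_n$ lie in $\Lambda$ and tend to $y$, so $v\in\Gamma(y)$.
The two properties of $\Gamma$ noted above also give
$U'(y_0)V(y_0)\subset V(y)$. Now
\[
2\langle U_n(z),v_n\rangle+\frac{D_n}{s_n}|U_n(z)|^2
=\frac{|\phi_{\om^n}(z)-x_n|^2-s_n^2}{s_nD_n},
\]
and by \eqref{flat} the right-hand side is $O(1/n)$ for $z\in\Lambda$. Hence the
$C^1$ function $2\langle U,v\rangle+a|U|^2$ vanishes on $\Lambda$, and so its
derivative at $y_0$ vanishes on $V(y_0)$. As $U(y_0)=0$, this says that $v$ is
orthogonal to $U'(y_0)V(y_0)$. Therefore $\dim V(y)\ge\dim V(y_0)+1$, contrary to
the choice of $y_0$. The claim is proved.

Take $q$ so large that $D(\tau)\le c/Q$ for all $\tau\in E^q$. The open
$c/Q$--neighbourhoods of the sets $\phi_\tau(X)$, $\tau\in E^q$, cover $\Lambda$;
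let $F$ index a finite subcover. Given $z$ as in \eqref{far}, choose $\tau\in F$
whose neighbourhood contains $z$. By (D1), every point of $\phi_{\om\tau}(X)$ is
within $2cD(\om)$ of $\phi_\om(z)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:grid}]
Partition $\R^d$ into a grid of cubes $I$ of diameter $2^{-n-1}$, and let $I^*$
be the $4\cdot2^{-n}$--neighbourhood of $I$. The sets $I^*$ overlap at most $C_d$
times, where $C_d$ depends only on $d$. For $x\in I$ we have
$B(x,2^{-n})\supset I$ and $B(x,4\cdot2^{-n})\subset I^*$. So the $\nu$--integral
of the $n$th ratio is at most
\[
\sum_{I:\,\nu(I)>0}\nu(I)\frac{\nu_n(I^*)}{\nu(I)}\le C_d\,\nu_n(\R^d).
\]
Thus the sum of all the ratios is integrable, and so finite almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
By (M1), deleting the letters with $\mu([e])=0$ does not change $\hat\mu$, and
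afterwards all cylinders have positive measure. Take $c,r_0,q,F$ from
Lemma~\ref{l:esc} and put $\theta:=P^{-1}\min_{\tau\in F}\mu([\tau])>0$. For large
$n$ let
\[
j:=\lceil2\theta^{-1}\ln n\rceil,\qquad m:=qj,\qquad\delta_n:=2^{-n}n^{1-K},
\]
where $K>1$ is chosen below. Let $t(\xi)$ be the least $t$ with
$D(\xi|_t)\le2^{-n}$. Then $1\le t(\xi)\le Ln$ for a constant $L$. Define
\[
G_n:=\big\{\xi\in E^\N:\ cD(\xi|_{t(\xi)+m})\le\delta_n\big\}.
\]

\smallskip\noindent\emph{The set $G_n$ is small.}
If $\xi\in G_n$ and $t=t(\xi)$, then $D(\xi|_{t-1})>2^{-n}$, so (D1) gives
\[
\prod_{i=t}^{t+m}\frac Q{D(\xi_i)}\ge cn^{K-1}.
\]
For each fixed $t$, by (M1) and (M2), the $\beta$th power of this product has
integral at most $(PQ^\beta Z)^{m+1}$. Markov's inequality and summation over
$t\le Ln$ yield
\[
\mu(G_n)\le Ln\,(PQ^\beta Z)^{m+1}(cn^{K-1})^{-\beta}.
\]
Since $m=O(\ln n)$, we can fix $K$ so large that $\mu(G_n)=O(n^{-2})$.

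\smallskip\noindent\emph{Outside $G_n$ the annulus is light.}
Let $x\in\Lambda$ and $2^{-n}<r\le2^{1-n}<r_0$. Call a word $\om$ \emph{close} if
\[
\dist\big(\phi_\om(X),S(x,r)\big)<cD(\om).
\]
Every prefix of a close word is close. By Lemma~\ref{l:esc} and (M1), every word
$\om$ with $D(\om)\le r$ has an extension by $q$ letters which is not close and
has measure at least $\theta\mu([\om])$. By induction, the close extensions of
such a word $\om$ by $m=qj$ letters have total measure at most
\[
(1-\theta)^j\mu([\om])\le n^{-2}\mu([\om]).
\]
Suppose that $\pi(\xi)\in A(x,r,\delta_n)$ and $\xi\notin G_n$, and let
$\om=\xi|_{t(\xi)}$. Then $\xi|_{t(\xi)+m}$ is close, $D(\om)\le r$, and
$\phi_\om(X)\subset B(x,4\cdot2^{-n})$. Distinct words $\om$ arising in this way
have disjoint cylinders. Summing over them, and adding the contribution of $G_n$,
we obtain
\[
\hat\mu\big(A(x,r,\delta_n)\big)\le\nu_n\big(B(x,4\cdot2^{-n})\big),
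\qquad\text{where }\ \nu_n:=n^{-2}\hat\mu+(\mu|_{G_n})\circ\pi^{-1}.
\]
The measure $\nu_n$ depends on neither $x$ nor $r$, and its mass is $O(n^{-2})$.
Moreover $B(x,r)\supset B(x,2^{-n})$, and $r\ln^{-K}(1/r)\le\delta_n$ for large
$n$. Lemma~\ref{l:grid} with $\nu=\hat\mu$ now finishes the proof.
\end{proof}

\section{Application: the Exponential Laws along All Radii}\label{s:app}

In this section we deduce Theorem~\ref{E}. The \emph{Strong Open Set Condition}
says that the sets $\phi_e(\Int X)$ are pairwise disjoint and that
$J\cap\Int X\ne\emptyset$. It implies that
\begin{equation}\label{osc}
\phi_\om(\Int X)\cap\phi_{\om'}(X)=\emptyset
\qquad\text{if }|\om|=|\om'|\text{ and }\om\ne\om'.
\end{equation}
So each point of $\mathring J:=J\setminus\bigcup_{\om\in E^*}\phi_\om(\partial X)$
has exactly one code, and $T_\cS(\pi(\xi)):=\pi(\sigma\xi)$ defines a map of
$\mathring J$ into itself. Here $\sigma$ is the shift.

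A potential $f\colon E^\N\to\R$ is \emph{H\"older} if, for some
$\vartheta\in(0,1)$, its oscillation on cylinders of length $n\ge1$ is uniformly
$O(\vartheta^n)$. We may take $\vartheta$ as close to $1$ as we wish. It is
\emph{summable} if $\sum_e\exp(\sup f|_{[e]})<\infty$. We quote two facts about
such potentials from \cite[Chapter~2]{MU}. First, there are an ergodic
$\sigma$--invariant probability measure $\mu_f$ and a number $\mathrm P(f)$ such
that, uniformly in $\xi$ and $n$,
\[
\mu_f([\xi|_n])\asymp\exp\Big(\sum_{i=0}^{n-1}f(\sigma^i\xi)-n\mathrm P(f)\Big).
\]
Second, $(\sigma,\mu_f)$ satisfies the inequality in (i) with $\|g\|_\alpha$
replaced by $\sup|g|+H$, whenever $g$ oscillates by at most $H\vartheta^n$ on
cylinders of length $n$. We put $\hat\mu_f:=\mu_f\circ\pi^{-1}$ and
$\|\phi_e'\|:=\sup_X|\phi_e'|$.

\begin{proof}[Proof of Theorem~\ref{E}]
The first fact gives (M1), and together with \eqref{mom} and (D1) it gives (M2).
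So Theorem~\ref{D} applies. By Theorem~\ref{B} it remains to verify (i)--(iii).

Fix two distinct letters. Whichever letter is appended to a word, one of these
two is not chosen. Hence (M1) gives $\eta<1$ such that
$\mu_f([\om])\le\eta^{|\om|}$ for all $\om$.

Next, fix a word $\tau$ with $\phi_\tau(X)\subset\Int X$. By (M2), $\ln D(\xi_1)$
is integrable. So Birkhoff's Ergodic Theorem and (D1) provide $\chi>0$ such that,
for a.e. $\xi$ and all large $n$, we have $D(\xi|_{2n})\ge e^{-\chi n}$ and
$\sigma^m\xi\in[\tau]$ for some $m\in[n,2n]$. By (D1), the point $x=\pi(\xi)$ then
lies in the open set $\phi_{\xi|_m}(\Int X)$, at distance at least
$Q^{-1}e^{-\chi n}\dist(\phi_\tau(X),\partial X)$ from its boundary. With
$r_n:=e^{-2\chi n}$ we conclude, using \eqref{osc}, that for large $n$
\begin{equation}\label{ball}
B(x,r_n)\subset\phi_{\xi|_n}(\Int X),\qquad\pi^{-1}\big(B(x,r_n)\big)\subset[\xi|_n].
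\end{equation}

In particular $\hat\mu_f(\mathring J)=1$, and $\pi$ is an isomorphism of
measure-preserving systems. Property (i) follows from the second fact with
$\vartheta\ge\lambda^\alpha$, because $g\circ\pi$ oscillates by at most
$\|g\|_\alpha(\lambda^n\diam X)^\alpha$ on cylinders of length $n$. By
\eqref{ball} we have $\hat\mu_f(B(x,r_n))\le\eta^n$, so the lower dimension is
positive. The upper one is finite by Theorem~\ref{C}. This is (ii).

For (iii) we use the familiar link between short returns and periodic words;
compare \cite{STV}. If $\tau(B(x,r_n))=k\le n/2$, then by \eqref{ball} the word
$\xi|_n$ has period $k$. Such a word is determined by its first $k$ letters, so by
(M1) the set of these $\xi$ has measure at most $P\eta^{n-k}\le P\eta^{n/2}$. This
bound is summable over all $n$ and $k\le n/2$. By the Borel--Cantelli Lemma,
$\tau(B(x,r_n))>n/2$ for a.e. $x$ and all large $n$. Since $\tau(B(x,r))$ is
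nonincreasing in $r$, property (iii) follows.
\end{proof}

\end{document}
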